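\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=3cm,right=2.8cm,top=3.1cm,bottom=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Strips minimize the deficit in the B-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that among symmetric convex sets with a given in-radius, the deficit in the Gaussian B-inequality is minimized by strips, and only by them. This gives the optimal form of the stability theorem of Herscovici, Livshyts, Rotem and Volberg, in every dimension and for every size of the deficit. For the strong B-inequality, we show that the local deficit is at least one third of the deficit of the Gaussian measure with the same covariance, which strengthens recent estimates of Putterman.
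\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\gamma$ is the standard Gaussian measure, in whichever dimension the context requires, and $B_2^n$ is the Euclidean unit ball. Convex sets are assumed to be closed, and $K$ is called \emph{symmetric} if $K=-K$. According to the B-theorem of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}, a symmetric convex set $K\subset\R^n$ satisfies
\begin{equation}\label{B}
\gamma(\sqrt{ab}\,K)\ge\sqrt{\gamma(aK)\gamma(bK)},\qquad a,b>0.
\end{equation}
The strong B-theorem, from the same paper, says that $x\mapsto\gamma(e^xK)$ is log-concave on $\R^n$, where $e^x$ acts as the diagonal matrix with entries $e^{x_i}$.

Inequality \eqref{B} answers a question of Banaszczyk, publicized by Lata{\l}a \cite{Lat}; see \cite{CLR} for its history, including a much earlier proof by Brascamp and Lieb. It was extended to rotation-invariant log-concave measures in \cite{CR}. By a result of Saroglou \cite{Sar}, its extension to all even log-concave measures follows from the log-Brunn--Minkowski inequality, a proof of which was announced in \cite{OAI}. We shall not use these extensions.

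The stability of \eqref{B} was first studied by Herscovici, Livshyts, Rotem and Volberg \cite{HLRV}, in terms of the in-radius $r(K)=\sup\{r: rB_2^n\subset K\}$. Suppose that $0<a<b$ and
\begin{equation}\label{near}
\gamma(\sqrt{ab}\,K)\le(1+\epsilon)\sqrt{\gamma(aK)\gamma(bK)}.
\end{equation}
Their main theorem states that for small $\epsilon$, with absolute constants $c,C>0$,
\[
r(K)\le\frac{C\sqrt n}{a}\left(\frac{\epsilon}{\log^2(b/a)}\right)^{\frac1{n+1}}
\qquad\text{or}\qquad
r(K)\ge\frac1b\sqrt{\log\frac{c\log^2(b/a)}{n^2\epsilon}}.
\]
They noted that the first bound is probably not sharp, since small balls only give the order $\sqrt\epsilon$. Putterman \cite{Put} then proved a dimension-free stability estimate in terms of the covariance matrix of $\gamma$ restricted to a dilate of $K$; we recall it in \eqref{put} below.

Here we find the exact relation between the deficit and the in-radius. A \emph{strip} is a rotated copy of $S_r=[-r,r]\times\R^{n-1}$, and we write
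\[
J(r)=\gamma(S_r)=\frac1{\sqrt{2\pi}}\int_{-r}^re^{-v^2/2}\,dv.
\]

\begin{theorem}\label{main}
Let $K\subset\R^n$ be a symmetric convex set with in-radius $r\in(0,\infty)$. Then the function
\[
t\longmapsto\frac{\gamma(e^tK)}{\gamma(e^tS_r)}
\]
is log-concave on $\R$. In particular, for all $0<a<b$,
\begin{equation}\label{main-ineq}
\frac{\gamma(\sqrt{ab}\,K)}{\sqrt{\gamma(aK)\gamma(bK)}}\ \ge\ \frac{J(\sqrt{ab}\,r)}{\sqrt{J(ar)J(br)}}.
\end{equation}
Equality holds in \eqref{main-ineq} if and only if $K$ is a strip.
\end{theorem}

\begin{remark}
For any $n,a,b,\epsilon$, a number $r\in(0,\infty)$ is therefore the in-radius of a symmetric convex set satisfying \eqref{near} if and only if the interval $[-r,r]$ satisfies \eqref{near}. Restricting to bounded sets does not improve \eqref{main-ineq}, as $S_r\cap RB_2^n$ with $R\to\infty$ shows. The theorem may be compared with the S-inequality of Lata{\l}a and Oleszkiewicz \cite{LO}, in which strips are extremal for the first derivative of $\log\gamma(e^tK)$ among sets of given measure, and whose proof also involves the in-radius.
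\end{remark}

Theorem \ref{main} yields the following explicit dichotomy.

\begin{corollary}\label{cor}
Let $K$ be a symmetric convex set with in-radius $r\in(0,\infty)$ which satisfies \eqref{near}.
\begin{enumerate}
\item If $12\epsilon<\log^2(b/a)$, then
\[
r\le\frac{5\sqrt\epsilon}{a\log(b/a)}\qquad\text{or}\qquad r\ge\frac1b\sqrt{2\log\frac{\log^2(b/a)}{12\epsilon}}.
\]
\item For fixed $a<b$ and $\epsilon\to0$,
\[
r\le(1+o(1))\frac{\sqrt{12\epsilon}}{b-a}\qquad\text{or}\qquad
a^2r^2\ge2\log\frac1\epsilon-\log\log\frac1\epsilon-\log(4\pi)+o(1).
\]
The terms $o(1)$ do not depend on $n$ or $K$, and strips attain both bounds.
\end{enumerate}
\end{corollary}

We turn to the strong B-theorem. Call a probability measure \emph{$1$-log-concave} if it has a log-concave density with respect to $\gamma$. For an even such measure $\mu$ and a symmetric matrix $A$, set
\[
\D_A(\mu)=2\int|Ax|^2\,d\mu-\var_\mu\langle Ax,x\rangle.
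\]
If $\mu$ is the normalized restriction $\gamma_K$ of $\gamma$ to $K$, this is minus the second derivative of $\log\gamma(e^{tA}K)$ at $t=0$. Let $\Sigma$ be the covariance matrix of $\mu$; it satisfies $0<\Sigma\le\Id$. Putterman's estimates \cite{Put} are
\begin{equation}\label{put}
\tr\big(\Sigma(\Id-\Sigma)\big)\le C\,\D_{\Id}(\mu),\qquad
\tr\big(A^2\Sigma(\Id-\Sigma)^2\big)\le11\,\D_A(\mu),
\end{equation}
the first being stated for small deficit. They do not capture Theorem \ref{main} even up to a constant: for $\mu=\gamma_{S_r}$ and large $r$, the deficit $\D_{\Id}(\mu)$ exceeds $\tr(\Sigma(\Id-\Sigma))$ by a factor of order $r^2$. Our second result strengthens \eqref{put}. We write $\gamma_\Sigma$ for the centered Gaussian measure with covariance $\Sigma$.

\begin{theorem}\label{strong}
Let $\mu$ be an even $1$-log-concave measure with covariance matrix $\Sigma$. For every symmetric matrix $A$,
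\begin{equation}\label{strong-ineq}
\D_A(\mu)\ \ge\ \frac13\,\D_A(\gamma_\Sigma)=\frac23\tr\big(A\Sigma A(\Id-\Sigma)\big).
\end{equation}
Consequently, let $K$ be a symmetric convex set with non-empty interior, let $x,y\in\R^n$ and $A=\operatorname{diag}(y-x)$, and suppose that
\[
\gamma(e^{\frac{x+y}2}K)\le(1+\epsilon)\sqrt{\gamma(e^xK)\gamma(e^yK)}.
\]
Then for some $z\in[x,y]$, the covariance matrix $\Sigma$ of $\gamma_{e^zK}$ satisfies
\[
\tr\big(A\Sigma A(\Id-\Sigma)\big)\le12\epsilon.
\]
\end{theorem}

\begin{remark}
With $\|\cdot\|$ denoting the Hilbert--Schmidt norm,
\[
\tr\big(A\Sigma A(\Id-\Sigma)\big)=\tr\big(A^2\Sigma(\Id-\Sigma)\big)+\tfrac12\|A\Sigma-\Sigma A\|^2.
\]
Thus \eqref{strong-ineq} gives the first estimate in \eqref{put} with $C=3/2$. In the second, it removes one factor $\Id-\Sigma$ and adds a commutator term. Since $\gamma_\Sigma$ is itself $1$-log-concave, \eqref{strong-ineq} is optimal up to a factor of $3$ for every pair $(A,\Sigma)$.

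We have not determined the best constant in \eqref{strong-ineq}. It is at most $1/2$: if $d\mu\propto e^{-\lambda|x|}d\gamma$ on $\R$ and $m_k=\int|x|^kd\mu$, then integration by parts gives $\D_1(\mu)=\lambda(m_3-m_1m_2)$ and $\D_1(\gamma_\Sigma)=2\lambda m_1m_2$, and the ratio tends to $1/2$ as $\lambda\to0$.
\end{remark}

As in \cite{HLRV} and \cite{Put}, we start by retaining the remainder terms in the $L^2$ proof of the B-theorem. The new step in Theorem \ref{main} is to discard all derivatives except those across the narrowest strip containing $K$. What is left is a sum of one-dimensional energies, one for each chord of $K$, of a vector field whose length is at least $r(K)$ at both ends of the chord. We show that the energy per unit of Gaussian mass is smallest on the full chord $[-r,r]$.

Section 2 collects the preliminaries. Section 3 contains estimates for Gaussian measures of intervals, and Section 4 treats the one-dimensional energy. In Section 5 we prove the local versions of the two theorems, and in Section 6 we deduce the results stated above.

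\section{Preliminaries}

For a symmetric convex set $K$ with non-empty interior, we abbreviate $\D(K)=\D_{\Id}(\gamma_K)$. Differentiating
\[
\gamma(e^{tA}K)=(2\pi)^{-n/2}e^{t\tr A}\int_Ke^{-\langle e^{2tA}x,x\rangle/2}\,dx
\]
gives, for symmetric $A$,
\begin{equation}\label{second}
\frac{d^2}{dt^2}\log\gamma(e^{tA}K)=-\D_A(\gamma_{e^{tA}K}).
\end{equation}
To pass from local to global statements we use the identity
\begin{equation}\label{taylor}
V\Big(\frac{p+q}2\Big)-\frac{V(p)+V(q)}2=-\frac12\int_p^q\min(t-p,q-t)\,V''(t)\,dt.
\end{equation}
Its right-hand side equals $-\frac18(q-p)^2V''(t_0)$ for some $t_0\in[p,q]$.

We call a probability measure $\mu$ \emph{regular} if $d\mu\propto e^{-\Psi}1_K\,d\gamma$, where $K$ is a compact symmetric convex body with $C^\infty$ boundary and $\Psi$ is smooth, even and convex. Let $n_x$ be the outer unit normal at $x\in\partial K$, and let $L=\Delta-\langle x+\nabla\Psi,\nabla\rangle$. By classical elliptic theory \cite[Chapter 6]{GT}, for every $g\in C^\infty(K)$ with $\int g\,d\mu=0$ there is a unique $u\in C^\infty(K)$ with
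\[
-Lu=g\ \text{ in }K,\qquad\langle\nabla u,n_x\rangle=0\ \text{ on }\partial K,\qquad\int u\,d\mu=0.
\]
We call $u$ the \emph{potential} of $g$. By uniqueness, it is even or odd when $g$ is. Integration by parts gives
\begin{equation}\label{ibp}
\int hg\,d\mu=\int\langle\nabla h,\nabla u\rangle\,d\mu,\qquad h\in C^\infty(K).
\end{equation}
The Bochner--Reilly formula (see \cite{KM}) states that
\[
\int g^2d\mu=\int\Big(\|\nabla^2u\|^2+\langle(\Id+\nabla^2\Psi)\nabla u,\nabla u\rangle\Big)d\mu+\int_{\partial K}\mathrm{II}(\nabla u,\nabla u)\,d\mu_{\partial K}.
\]
Here $\mathrm{II}\ge0$ is the second fundamental form, and $\mu_{\partial K}$ is the surface measure weighted by the density of $\mu$. Hence
\begin{equation}\label{bochner}
\int g^2\,d\mu\ge\int\big(|\nabla u|^2+\|\nabla^2u\|^2\big)\,d\mu.
\end{equation}

For a vector field $W$, we denote by $\nabla W$ the matrix with rows $\nabla W_i$. The following remainder terms appear in both \cite{HLRV} and \cite{Put}.

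\begin{lemma}\label{remainder}
Let $\mu$ be regular.
\begin{enumerate}
\item If $g\in C^\infty(K)$ has mean zero and potential $u$, then
\[
\int\big(|\nabla g|^2-g^2\big)d\mu\ge\int\big(|\nabla g-\nabla u|^2+\|\nabla^2u\|^2\big)d\mu.
\]
\item If $f\in C^\infty(K)$ and $W$ is the gradient of the potential of $f-\int f\,d\mu$, then
\[
\frac12\int|\nabla f|^2d\mu-\var_\mu f\ge\int\Big(2\big|\tfrac12\nabla f-W\big|^2+\|\nabla W\|^2-|W|^2\Big)d\mu.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\int g^2d\mu=2\int g^2d\mu-\int g^2d\mu$. By \eqref{ibp} and \eqref{bochner},
\[
\int g^2d\mu\le\int\big(2\langle\nabla g,\nabla u\rangle-|\nabla u|^2-\|\nabla^2u\|^2\big)d\mu.
\]
Both assertions are rearrangements of this inequality, the second with $g=f-\int f\,d\mu$.
\end{proof}

Part (1) contains the Poincar\'e inequality, and so $\Sigma\le\Id$. If $f$ is even, then $W$ is odd, so part (1) applies to its coordinates. We recover the inequality of \cite{CFM}:
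\begin{equation}\label{evenP}
\var_\mu f\le\frac12\int|\nabla f|^2\,d\mu\qquad\text{for even }f.
\end{equation}

Two approximation facts will be needed. First, if $K$ is a symmetric convex set with non-empty interior, there are symmetric convex bodies $K_j$ with $C^\infty$ boundary such that, for $j\ge2$,
\begin{equation}\label{approx}
(1-1/j)(K\cap jB_2^n)\subset K_j\subset K\cap jB_2^n;
\end{equation}
see \cite[Section 3.4]{Sch}. By dominated convergence, $\gamma(K_j)\to\gamma(K)$ and $\D(K_j)\to\D(K)$.

Second, every even $1$-log-concave measure is a limit of regular measures, with convergence of all moments. Indeed, write it as a multiple of $e^{-\Psi}\gamma$, with $\Psi\ge0$ even, convex and lower semicontinuous. Take the infimal convolution of $\Psi$ with $j|\cdot|$, mollify it with an even kernel at scale $j^{-2}$, restrict to $jB_2^n$, and apply dominated convergence.

\section{Estimates for the Gaussian measure of intervals}

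Let $\varphi(s)=(2\pi)^{-1/2}e^{-s^2/2}$. For $s>0$ define
\[
\psi(s)=\frac{2s\varphi(s)}{J(s)},\qquad m(s)=\frac1{J(s)}\int_{-s}^sv^2\,d\gamma(v)=1-\psi(s),
\]
\[
\eta(s)=1-\frac{m(s)}{s^2},\qquad\omega(s)=s\eta(s),\qquad\kappa(s)=\psi(s)\eta(s)=\frac{2\varphi(s)\omega(s)}{J(s)}.
\]
Since $\varphi$ decreases on $[0,\infty)$, we have $m\le s^2/3$. Also $m<1$. Therefore
\begin{equation}\label{basic}
\frac23\le\eta(s)<1,\qquad s-\frac1s\le\omega(s)\le s.
\end{equation}
As $\psi=sJ'/J$, formula \eqref{second} gives
\begin{equation}\label{stripD}
\D(S_s)=-s\psi'(s)=\psi(s)\big(s^2-1+\psi(s)\big)=s^2\kappa(s).
\end{equation}

For an interval $I=[c-\ell,c+\ell]$ with $\ell>0$, put
\[
\Lambda(I)=\frac{2\varphi(\ell)\omega(\ell)\,e^{-c^2/2}}{\cosh(c\ell)}.
\]
This quantity will be our lower bound for the energy of a chord. The section is devoted to the following estimate.

\begin{proposition}\label{intervals}
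If $I\subset[-r,r]$, then $\Lambda(I)\ge\kappa(r)\gamma(I)$, with equality only for $I=[-r,r]$.
\end{proposition}

We first control the growth of $\omega$.

\begin{lemma}\label{growth}
The function $\kappa$ is strictly decreasing. For $0<\ell\le\rho$,
\[
\frac{\omega(\rho)}{\omega(\ell)}\le\Big(\frac\rho\ell\Big)^{4/3}
\qquad\text{and}\qquad
\frac{\omega(\rho)}{\omega(\ell)}\cdot\frac{J(\ell)}{J(\rho)}\le e^{(\rho^2-\ell^2)/4}.
\]
\end{lemma}

\begin{proof}
Let $\beta=s\eta'/\eta$ and $z=1/\eta-1=m/(s^2\eta)\le1/2$. By \eqref{stripD}, $sm'=s^2\kappa$, so that
\[
s\eta'=\frac{2m}{s^2}-\kappa,\qquad\beta=2z-\psi.
\]
The definition of $\D$ shows that $s^2\kappa\le2m$. Hence $\beta\ge0$ and $\kappa\le2/3$. Since $sz'=-\beta/\eta$,
\begin{equation}\label{ode}
s\beta'=-\frac{2\beta}\eta+s^2\kappa\le-2\beta+s^2\kappa.
\end{equation}
Thus $(s^2\beta)'\le\frac23s^3$. As $\beta$ is bounded, we get $\beta\le s^2/6$.

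Next, $s^2\kappa=\psi m/z=2\psi(1-\psi)/(\beta+\psi)$. At a point where $\beta>1/3$ we have
\[
\beta(\beta+\psi)>\frac19+\frac\psi3\ge\psi(1-\psi),
\]
and then $\beta'<0$ by \eqref{ode}. Since $\beta(0+)=0$, it follows that $\beta\le1/3$ everywhere.

Consequently
\[
s(\log\omega)'=1+\beta\le\frac43,\qquad s\Big(\log\frac\omega J\Big)'=m+\beta\le\frac{s^2}2,\qquad s(\log\kappa)'=m+\beta-s^2<0,
\]
and the lemma follows by integration.
\end{proof}

\begin{proof}[Proof of Proposition \ref{intervals}]
By symmetry, assume $c\ge0$, and let $\rho=c+\ell\le r$. If $c=0$, then $\Lambda(I)=\kappa(\rho)\gamma(I)$. As $\kappa$ is strictly decreasing, it suffices to prove that $\Lambda(I)>\kappa(\rho)\gamma(I)$ when $c>0$.

Put $t=c\ell$ and $R=\gamma(I)/J(\rho)\le1$. Since $\Lambda(I)=2\varphi(\rho)\omega(\ell)(1+\tanh t)$, we must show that
\begin{equation}\label{goal}
\Gamma:=\frac{\omega(\rho)}{\omega(\ell)}\,R<1+\tanh t.
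\end{equation}

\emph{Case 1: $t\le6/7$.} We have $\gamma(I)\le J(\ell)$. Moreover, $\cosh(cv)$ increases and $\varphi(v)$ decreases in $|v|$, so
\[
\frac{\gamma(I)}{J(\ell)}=\frac{e^{-c^2/2}}{J(\ell)}\int_{-\ell}^\ell\cosh(cv)\,d\gamma(v)\le e^{-c^2/2}\,\frac{\sinh t}t\le e^{-c^2/2+t^2/6}.
\]
The geometric mean of the two bounds gives $\gamma(I)/J(\ell)\le e^{-c^2/4+t^2/12}$. Using Lemma \ref{growth} and $\rho^2-\ell^2=2t+c^2$, we obtain
\[
\Gamma\le e^{t/2+t^2/12}\le e^{t-t^2/2}<\frac{e^t}{\cosh t}=1+\tanh t.
\]

From now on $t>6/7$. Then $e^{2t}>5$, and so $1+\tanh t>5/3$. Write $\lambda=c/\ell$, so that $\rho/\ell=1+\lambda$.

\emph{Case 2: $\lambda\ge1$.} Here $I$ is a subinterval of $[0,\rho]$ of length $2\ell$ which ends at $\rho$. Therefore $R\le\ell/\rho$, and $\Gamma\le\eta(\rho)/\eta(\ell)\le3/2$.

\emph{Case 3: $\lambda\le2/5$.} By Lemma \ref{growth}, $\Gamma\le(7/5)^{4/3}<5/3$.

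In the two remaining cases $2/5<\lambda<1$, and $I=[-w,\rho]$ with $w=\ell-c>0$. Since $\rho\ge2\sqrt t>1.85$, we have $J(\rho)\ge1-2\varphi(\rho)/\rho>0.92$. Also $J(w)\le0.8w$. Hence
\begin{equation}\label{Rbound}
R=\frac12\Big(1+\frac{J(w)}{J(\rho)}\Big)\le\frac12\Big(1+\frac78w\Big).
\end{equation}

\emph{Case 4: $2/5<\lambda<1$ and $\ell\le2$.} Now $w\le2(1-\lambda)$, so Lemma \ref{growth} and \eqref{Rbound} give
\[
\Gamma\le(1+\lambda)^{4/3}\,\frac{11-7\lambda}8.
\]
The right-hand side is maximal at $\lambda=23/49$, where it equals $\frac{27}{28}\big(\frac{72}{49}\big)^{4/3}<1.62<5/3$.

\emph{Case 5: $2/5<\lambda<1$ and $\ell>2$.} We claim that $\rho R\le2\ell-8/7$. Since $\rho=2\ell-w$ and $R\le1$, this is clear for $w\ge8/7$. For $w\le8/7$, \eqref{Rbound} gives $\rho R\le(\ell-\frac w2)(1+\frac78w)$. This expression increases in $w\in[0,8/7]$ and equals $2\ell-8/7$ at the right endpoint, which proves the claim.

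On the other hand, $1+\tanh t\ge2-2e^{-2t}$ and $t\ge\frac25\ell^2$. The function $(\ell-1/\ell)e^{-4\ell^2/5}$ decreases on $[2,\infty)$, so \eqref{basic} yields
\[
(1+\tanh t)\,\omega(\ell)\ge2\ell-\frac2\ell-2\Big(\ell-\frac1\ell\Big)e^{-4\ell^2/5}\ge2\ell-1-3e^{-16/5}>2\ell-\frac87.
\]
As $\omega(\rho)R\le\rho R$, this proves \eqref{goal}.
\end{proof}

\section{An energy inequality on an interval}

For a compact interval $I$ and $Y,Q\in C^1(I;\R^n)$, define
\[
\E_I(Y,Q)=\int_I\big(2|Y|^2+|Y'-Q|^2+|Q'|^2\big)\,d\gamma.
\]
No boundary condition will be imposed on $Q$. We begin with centered intervals.

\begin{lemma}\label{centered}
For $\ell>0$ and all $Y,Q\in C^1([-\ell,\ell];\R^n)$,
\[
\E_{[-\ell,\ell]}(Y,Q)\ge\varphi(\ell)\omega(\ell)\big(|Y(\ell)|^2+|Y(-\ell)|^2\big).
\]
\end{lemma}

\begin{proof}
Both sides are sums over coordinates, so we consider scalar functions $y,q$. Both sides are also additive under the decomposition
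\[
(y,q)=(y_{\rm odd},q_{\rm even})+(y_{\rm even},q_{\rm odd}).
\]
We may thus assume that one of $y,q$ is odd and the other is even.

Write $g^\sharp(v)=g'(v)-vg(v)$, so that $(g\varphi)'=g^\sharp\varphi$. Expanding both sides, one checks that
\[
\big(2y^2+(y'-q)^2+q'^2\big)\varphi=\big((y^\sharp)^2+(y+q^\sharp)^2\big)\varphi+\big((vy^2+vq^2-2yq)\varphi\big)'.
\]
Let $y_0=y(\ell)$ and $q_0=q(\ell)$, and evaluate $\psi,m,J$ at $\ell$. Set
\[
N=\frac{\ell}{2\varphi(\ell)}\int_{-\ell}^\ell\big((y^\sharp)^2+(y+q^\sharp)^2\big)\,d\gamma.
\]
The function $vy^2+vq^2-2yq$ is odd, so integrating the identity gives
\[
\frac\ell{2\varphi(\ell)}\,\E_{[-\ell,\ell]}(y,q)=(\ell^2-1)y_0^2+(\ell q_0-y_0)^2+N.
\]
Since $\ell\omega(\ell)=\ell^2-1+\psi$, it remains to prove that
\begin{equation}\label{left}
(\ell q_0-y_0)^2+N\ge\psi y_0^2.
\end{equation}

If $y$ is odd, then $\int_{-\ell}^\ell y^\sharp d\gamma=2\varphi(\ell)y_0$, and the Cauchy--Schwarz inequality gives $N\ge\psi y_0^2$.

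If $y$ is even, then $vy+q$ is odd and $(vy+q)^\sharp=vy^\sharp+(y+q^\sharp)$. Therefore
\[
\int_{-\ell}^\ell\big(vy^\sharp+(y+q^\sharp)\big)\,d\gamma=2\varphi(\ell)(\ell y_0+q_0).
\]
As $\int_{-\ell}^\ell(v^2+1)\,d\gamma=(m+1)J\le2J$, the Cauchy--Schwarz inequality gives $N\ge\frac\psi2(\ell y_0+q_0)^2$. One more application of it shows that
\begin{align*}
(1+\ell^2)^2y_0^2&=\big(\ell(\ell y_0+q_0)-(\ell q_0-y_0)\big)^2\\
&\le(2\ell^2+1)\Big(\tfrac12(\ell y_0+q_0)^2+(\ell q_0-y_0)^2\Big).
\end{align*}
Since $2\ell^2+1\le(1+\ell^2)^2$ and $\psi\le1$, we obtain \eqref{left}.
\end{proof}

A general interval is handled by folding it about its midpoint.

\begin{proposition}\label{chord}
Let $I=[c-\ell,c+\ell]$ with $\ell>0$, and let $Y,Q\in C^1(I;\R^n)$. If $|Y(c\pm\ell)|\ge r>0$, then
\[
\E_I(Y,Q)\ge r^2\Lambda(I).
\]
\end{proposition}

\begin{proof}
Choose an orthogonal map $O$ with $O^2=\Id$ such that $OY(c-\ell)$ is a negative multiple of $Y(c+\ell)$. A reflection or the identity will do. For $|v|\le\ell$ put
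\[
\widetilde Y(v)=\frac{Y(c+v)-OY(c-v)}2,\qquad\widetilde Q(v)=\frac{Q(c+v)+OQ(c-v)}2.
\]
Then $|\widetilde Y(\ell)|\ge r$ and $\widetilde Y(-\ell)=-O\widetilde Y(\ell)$. By Lemma \ref{centered},
\[
\E_{[-\ell,\ell]}(\widetilde Y,\widetilde Q)\ge2\varphi(\ell)\omega(\ell)r^2.
\]

Each of $\widetilde Y$, $\widetilde Y'-\widetilde Q$, $\widetilde Q'$ has the form $\widetilde F(v)=\frac12\big(F(c+v)\pm OF(c-v)\big)$, where $F$ is $Y$, $Y'-Q$, $Q'$ respectively. By the Cauchy--Schwarz inequality,
\[
|\widetilde F(v)|^2\le\frac{\cosh(cv)}2\Big(|F(c+v)|^2e^{-cv}+|F(c-v)|^2e^{cv}\Big).
\]
We bound $\cosh(cv)$ by $\cosh(c\ell)$ and integrate, using $e^{\mp cv}\varphi(v)=e^{c^2/2}\varphi(c\pm v)$. The result is
\[
\E_{[-\ell,\ell]}(\widetilde Y,\widetilde Q)\le e^{c^2/2}\cosh(c\ell)\,\E_I(Y,Q).\qedhere
\]
\end{proof}

\section{The deficit in the even Poincar\'e inequality for quadratic functions}

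The following is the local version of Theorem \ref{main}.

\begin{theorem}\label{local}
Let $K\subset\R^n$ be a symmetric convex set with in-radius $r\in(0,\infty)$. Then
\[
2\int|x|^2\,d\gamma_K-\var_{\gamma_K}|x|^2=\D(K)\ \ge\ \D(S_r)=r^2\kappa(r),
\]
with equality if and only if $K$ is a strip.
\end{theorem}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$. Write points as $(v,x')\in\R\times\R^{n-1}$. Let $\Omega_K$ be the interior of the projection of $K$ onto $\R^{n-1}$, and for $x'\in\Omega_K$ let $I_K(x')=\{v:(v,x')\in K\}$. This is an interval of positive length.

\emph{Step 1.} We show that if $K$ is a smooth compact symmetric convex body containing $rB_2^n$, then
\begin{equation}\label{chordbound}
\gamma(K)\D(K)\ge r^2\int_{\Omega_K}\Lambda(I_K(x'))\,d\gamma(x').
\end{equation}
Apply Lemma \ref{remainder}(2) to $\mu=\gamma_K$ and $f=|x|^2$. It provides an odd vector field $W$, tangent to $\partial K$, with
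\[
\D(K)\ge\int2|x-W|^2\,d\mu+\sum_{i=1}^n\int\big(|\nabla W_i|^2-W_i^2\big)\,d\mu.
\]
Each $W_i$ has mean zero. Let $U_i$ be its potential, and let $U=(U_1,\dots,U_n)$. We apply Lemma \ref{remainder}(1) to each $W_i$ and keep only the derivatives in the first variable:
\[
\D(K)\ge\int\big(2|x-W|^2+|\partial_1W-\partial_1U|^2+|\partial_1^2U|^2\big)\,d\mu.
\]
In terms of $Y=x-W$ and $Q=e_1-\partial_1U$, this reads
\begin{align*}
\gamma(K)\D(K)&\ge\int_K\big(2|Y|^2+|\partial_1Y-Q|^2+|\partial_1Q|^2\big)\,d\gamma\\
&=\int_{\Omega_K}\E_{I_K(x')}\big(Y(\cdot,x'),Q(\cdot,x')\big)\,d\gamma(x').
\end{align*}
On $\partial K$ we have
\[
|Y|\ge\langle Y,n_x\rangle=\langle x,n_x\rangle\ge r,
\]
because $W$ is tangent to $\partial K$ and $rB_2^n\subset K$. Both endpoints of each chord lie on $\partial K$, so Proposition \ref{chord} yields \eqref{chordbound}.

\emph{Step 2.} Now let $K$ be as in the theorem. After a rotation, $re_1\in\partial K$. A supporting hyperplane of $K$ at this point also supports $rB_2^n$, so by symmetry $K\subset S_r$. In particular $I_K(x')\subset[-r,r]$ for all $x'\in\Omega_K$.

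Take $K_j$ as in \eqref{approx}. For large $j$ we have $K_j\supset(1-1/j)rB_2^n$. If $x'\in\Omega_K$, then the line over $x'$ meets the interior of $K$. Hence $x'\in\Omega_{K_j}$ for large $j$, and the endpoints of $I_{K_j}(x')$ converge to those of $I_K(x')$. Since $\Lambda$ is positive and continuous in the endpoints, Fatou's lemma extends \eqref{chordbound} to $K$. By Proposition \ref{intervals},
\[
\gamma(K)\D(K)\ge r^2\kappa(r)\int_{\Omega_K}\gamma(I_K(x'))\,d\gamma(x')=r^2\kappa(r)\gamma(K).
\]

\emph{Step 3.} If equality holds, Proposition \ref{intervals} forces $I_K(x')=[-r,r]$ for almost every $x'\in\Omega_K$. As $K$ is closed, $K=[-r,r]\times K'$ with $K'=\overline{\Omega_K}$. The deficit is additive over products, so $\D(K)=\D(S_r)+\D(K')$, and hence $\D(K')=0$. If $K'\ne\R^{n-1}$, the inequality already proved gives $\D(K')>0$. Therefore $K=S_r$. Conversely, strips give equality by \eqref{stripD}.
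\end{proof}

Next we prove the local part of Theorem \ref{strong}. We apply a Poincar\'e inequality to the gradient of a potential inside Bochner's formula. This idea comes from Klartag's improved Lichnerowicz inequality \cite{Kla}, which is also used in \cite{Put}. Testing against potentials of linear functions is in the spirit of the $H^{-1}$ method of \cite{BK}. The commutator term arises from the symmetry of the Hessian.

\begin{proposition}\label{local-strong}
Inequality \eqref{strong-ineq} holds for every even $1$-log-concave measure $\mu$ and every symmetric matrix $A$.
\end{proposition}

\begin{proof}
The formula for $\D_A(\gamma_\Sigma)$ follows from $\var_{\gamma_\Sigma}\langle Ax,x\rangle=2\tr(A\Sigma A\Sigma)$. To prove the inequality, we may assume by approximation that $\mu$ is regular, and by rotation that $\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_n)$, where $0<\sigma_i\le1$. Lemma \ref{remainder}(2) with $f=\langle Ax,x\rangle$ gives a gradient field $W$ such that
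\begin{equation}\label{DA}
\D_A(\mu)\ge\int\big(2|Ax|^2-4\langle Ax,W\rangle+|W|^2+\|\nabla W\|^2\big)\,d\mu.
\end{equation}

Let $B$ be a matrix, to be chosen below. Let $h_i$ be the potential of $x\mapsto(Bx)_i$, and let $M$ be the matrix field with rows $\nabla h_i$. Then $M$ is even, and $\int M\,d\mu=B\Sigma$ by \eqref{ibp}. Applying \eqref{bochner} to each $h_i$, and then \eqref{evenP} to the entries of $M$, we find that
\begin{align*}
\tr(B\Sigma B^T)&\ge\int\|M\|^2d\mu+2\int\|M-B\Sigma\|^2d\mu\\
&=\|B\Sigma\|^2+3\int\|M-B\Sigma\|^2d\mu.
\end{align*}
Denote the symmetric part of a matrix by a superscript $\mathrm s$. It follows that
\begin{equation}\label{Ms}
\int\|M^{\mathrm s}\|^2d\mu\le\|(B\Sigma)^{\mathrm s}\|^2+\frac13\tr\big(B\Sigma(\Id-\Sigma)B^T\big).
\end{equation}
The matrix $\nabla W$ is symmetric, so $\|\nabla W\|^2\ge2\langle\nabla W,M\rangle-\|M^{\mathrm s}\|^2$. By \eqref{ibp},
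\[
\int\|\nabla W\|^2d\mu\ge2\int\langle W,Bx\rangle\,d\mu-\int\|M^{\mathrm s}\|^2d\mu.
\]
We substitute this in \eqref{DA} and complete the square in $W$:
\[
\D_A(\mu)\ge2\int|Ax|^2d\mu-\int|(2A-B)x|^2d\mu-\int\|M^{\mathrm s}\|^2d\mu.
\]

Now choose $B=\frac13(4\,\Id-\Sigma)A$. By \eqref{Ms}, $\D_A(\mu)\ge\sum_{i,j}A_{ij}^2F(\sigma_j,\sigma_i)$, where
\[
F(s,t)=2s-\frac{(2+t)^2s}9-\frac{(4-t)^2s(1-s)}{27}-\frac{(2s+2t-st)^2}9.
\]
A direct expansion gives
\[
F(s,t)+F(t,s)=\frac23\big(s(1-t)+t(1-s)\big)+\frac4{27}(1-s)(1-t)(2s+2t-st).
\]
The last term is non-negative on $[0,1]^2$. Since $A$ is symmetric, we conclude that
\[
\D_A(\mu)\ge\frac23\sum_{i,j}A_{ij}^2\sigma_j(1-\sigma_i)=\frac23\tr\big(A\Sigma A(\Id-\Sigma)\big).\qedhere
\]
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V(t)=\log\gamma(e^tK)-\log\gamma(e^tS_r)$. The in-radius of $e^tK$ is $e^tr$, so \eqref{second} and Theorem \ref{local} give
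\[
V''(t)=\D(S_{e^tr})-\D(e^tK)\le0.
\]
Thus $V$ is concave, and \eqref{main-ineq} is its midpoint concavity on $[\log a,\log b]$. If $K$ is a strip, then $V\equiv0$. Otherwise $V''<0$ everywhere, and \eqref{main-ineq} is strict by \eqref{taylor}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main},
\[
\Delta(r):=\log J(\sqrt{ab}\,r)-\tfrac12\log J(ar)-\tfrac12\log J(br)\le\log(1+\epsilon)\le\epsilon.
\]

(1) By \eqref{taylor} and \eqref{stripD}, there is $s\in[ar,br]$ with $\Delta(r)=\frac18\log^2(b/a)\,s^2\kappa(s)$. We have $\psi(s)\ge e^{-s^2/2}$ and $\eta(s)\ge2/3$. Hence
\[
s^2e^{-s^2/2}\le\epsilon':=\frac{12\epsilon}{\log^2(b/a)}.
\]
If $s\le1$, then $a^2r^2\le s^2\le\sqrt e\,\epsilon'$, and the first alternative holds because $12\sqrt e<25$. If $s>1$, then $b^2r^2\ge s^2\ge2\log(1/\epsilon')$, which is the second alternative.

(2) The function $\Delta$ is continuous and positive on $(0,\infty)$, and it depends only on $a$ and $b$. As $\epsilon\to0$, the condition $\Delta(r)\le\epsilon$ therefore confines $r$ to shrinking neighborhoods of $0$ and $\infty$. We have $\log J(s)=\log(2\varphi(0)s)-s^2/6+O(s^4)$ as $s\to0$, and $1-J(s)\sim2\varphi(s)/s$ as $s\to\infty$. Thus
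\[
\Delta(r)\sim\frac{(b-a)^2r^2}{12}\quad(r\to0),\qquad\Delta(r)\sim\frac{\varphi(ar)}{ar}\quad(r\to\infty).
\]
Near $0$ this gives the first bound. Near $\infty$ it gives
\[
a^2r^2+\log(a^2r^2)\ge2\log\frac1\epsilon-\log(2\pi)+o(1),
\]
from which the second bound follows. For small $\epsilon$, the equation $\Delta(r)=\log(1+\epsilon)$ has a solution in each of the two regimes, and the corresponding strips attain the bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Inequality \eqref{strong-ineq} is Proposition \ref{local-strong}. For the second assertion, apply \eqref{taylor} to $V(t)=\log\gamma(e^{x+t(y-x)}K)$ on $[0,1]$. By \eqref{second}, there is $z\in[x,y]$ with
\[
\D_A(\gamma_{e^zK})\le8\log(1+\epsilon)\le8\epsilon.
\]
Applying \eqref{strong-ineq} to $\gamma_{e^zK}$ completes the proof.
\end{proof}

\end{document}
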